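# A short proof of long-time existence and convergence for the prescribed mean curvature flow of non-compact Cauchy hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Gentile and Vertman on prescribed mean curvature flow in generalized Robertson–Walker space-times. In conformal time the flow is a scalar equation on a fixed manifold. The comparison principle makes it monotone, and one application of Bochner's formula keeps it uniformly space-like. No evolution equation for the curvature is used. Convergence needs only a lower height bound, and no compactification of the manifold.

## 1. Introduction

### Setting

Let $(M^m,g)$ be a smooth connected Riemannian manifold with bounded Ricci curvature and positive injectivity radius. In particular $M$ is complete. Write $D$ for its connection and $\Delta=\operatorname{tr}D^2$. For an open interval $I$ and a smooth function $f:I\to(0,\infty)$, consider
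$$N=I\times M,\qquad \bar g=-dt^2+f(t)^2g .$$

The graph of $u:M\to I$ is space-like if $|Du|<f(u)$. Its future unit normal $\mu$ then defines the gradient function and the mean curvature:
$$v=-\bar g(\mu,\partial_t)=\bigl(1-|Du|^2/f(u)^2\bigr)^{-1/2},\qquad H=-\operatorname{div}\mu .$$
Given $\mathcal H:M\to\mathbb R$ and $\sigma\in\{1,-1\}$, we study
$$\partial_su=v^{\sigma}(\mathcal H-H),\qquad u(\cdot,0)=u_0. \tag{1}$$
For $\sigma=1$ this is the equation of Gentile and Vertman [GV, (1.3) and (8.1)]. For $\sigma=-1$ the graphs move with normal velocity $(\mathcal H-H)\mu$. We treat both at once.

The spaces $C^{k,\alpha}$ are the usual Hölder spaces with finite global norm, parabolically scaled when time is present. Throughout, $\ell\ge1$, $0<\alpha<1$ and $\mathcal H\in C^{\ell,\alpha}(M)$. The function $u_0\in C^{2,\alpha}(M)$ is space-like, with values in a compact subset of $I$.

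A function is *admissible* if it lies in $C^{2,\alpha}$, has values in a compact subset of $I$, and is space-like with $v$ bounded. Solutions are required to be admissible on compact time intervals.

**Theorem.**

**(a)** *If $v[u_0]$ is bounded, then (1) has a unique solution on a maximal interval $[0,T_*)$ with $T_*>0$. Its graphs are space-like Cauchy hypersurfaces.*

*In (b)–(d), assume $H[u_0]\ge\mathcal H$.*

**(b)** *The function $v[u_0]$ is bounded, and $\partial_su\le0$. If $I=\mathbb R$ and $f'/f$ is bounded, then $T_*=\infty$.*

**(c)** *Suppose $\inf_{M\times[0,T_*)}u>\inf I$. Then $T_*=\infty$, $v$ is bounded, and $u\in C^{2,\alpha}(M\times[0,\infty))$. As $s\to\infty$, $u(\cdot,s)$ converges in $C^{\ell+2}_{\rm loc}(M)$ to an admissible function $u^*$. The graph of $u^*$ is a space-like Cauchy hypersurface with mean curvature $\mathcal H$.*

**(d)** *The hypothesis of (c) holds in each of the following cases:*

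- *(i) $I=\mathbb R$, and $\overline{\rm Ric}(\mu,\mu)\ge\kappa$ along the flow for a constant $\kappa>0$;*
- *(ii) some admissible $\underline u:M\to I$ satisfies $\underline u\le u_0$ and $H[\underline u]\le\mathcal H$;*
- *(iii) $\inf I$ is finite and $f(t)\to0$ as $t\downarrow\inf I$.*

**(e)** *The solution lies in $C^{\ell+2,\alpha}(\Omega\times[\varepsilon,T))$ for $\Omega\Subset M$ and $0<\varepsilon<T<T_*$. In case (c) one may take $T=\infty$. If $u_0\in C^{\ell+2,\alpha}(M)$, one may take $\varepsilon=0$. If $D^j{\rm Ric}$ is bounded for $j\le\ell$, one may take $\Omega=M$.*

### Relation to the statements of Gentile and Vertman

In [GV] one has $I=\mathbb R$, $\inf f>0$, $f'$ and $f''$ bounded, $\ell\ge2$ and $u_0\in C^{3,\alpha}(M)$. Their Theorem 1.5 is short-time existence. Their Theorem 1.6 is long-time existence when $H[u_0]-\mathcal H\ge\delta>0$. These correspond to (a) and (b), together with (e).

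Their main result, Theorem 1.7, asserts convergence under two further assumptions: $M$ is the interior of a compact manifold with boundary, and $\overline{\rm Ric}(X,X)>0$ for all time-like $X$. The Ricci tensor of $N$ is
$$\overline{\rm Ric}=-m\frac{f''}{f}\,dt^2+{\rm Ric}+\bigl(ff''+(m-1)f'^2\bigr)g. \tag{2}$$
The second assumption therefore makes $f$ positive and strictly concave on $\mathbb R$, which is impossible. Read literally, Theorem 1.7 is vacuously true.

We do not rely on this. The proof in [GV, Proposition 8.4] uses the assumption only through condition (i), which can be satisfied. Parts (c) and (d) prove convergence under that condition, without the assumption on $M$. Case (iii) includes space-times where the strict time-like convergence condition holds everywhere, such as Einstein–de Sitter space.

The provisos in (a) and (e) are implicit in [GV]. Section 6 shows that the existence statements are false without them.

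### Previous work and what is new

For compact Cauchy hypersurfaces, the flow was introduced by Ecker and Huisken [EH]. Gerhardt [G] removed their curvature and monotonicity assumptions, given barriers. Non-compact Minkowskian and asymptotically flat cases were treated by Ecker [E1, E2] and by Kröncke et al. [K].

The proof in [GV] derives evolution equations for $v$, $H$ and the second fundamental form, using the Gauss, Codazzi and Simons identities. It also uses stochastic completeness of the moving metrics and an embedding of weighted Hölder spaces.

Tam [T] later treated general Lorentzian manifolds and reduced long-time existence to height bounds. He uses Ecker's gradient estimate, and assumes a lower bound for the time-like Ricci curvature and bounds on all derivatives of the curvature. His convergence theorems require a monotonicity condition on $\mathcal H$ which, for a function on $M$, forces it to be constant.

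Here the geometric evolution equations are replaced by the single identity (8) on the fixed manifold $(M,g)$. The gradient estimate is short because monotonicity gives its one dangerous term a sign. Case (ii) also extends Gerhardt's barrier criterion to the non-compact setting, which [GV] left open. This criterion is necessary for the conclusion of (c), since one can take $\underline u=u^*$.

The individual devices are classical. Conformal time is used for this flow in [LR]. Our test function is a time-reversed, logarithmic form of Gerhardt's [G]; compare also Bartnik [B]. Lemma 1 is a form of Omori's principle [O].

## 2. Tools

We quote three standard facts. The two parabolic ones presuppose uniform parabolicity, which is what we must establish.

**(H) Harmonic charts** [A, HH]. Every point of $M$ is the centre of a coordinate ball of fixed radius in which $\frac12\delta_{ij}\le g_{ij}\le2\delta_{ij}$ and $g_{ij}$ is uniformly bounded in $C^{1,\alpha}$. If $D^j{\rm Ric}$ is bounded for $j\le\ell$, the bound holds in $C^{\ell+1,\alpha}$. Thus $C^{2,\alpha}$ norms, and in the second case $C^{\ell+2,\alpha}$ norms, may be computed in these charts.

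**(S) Schauder theory** [LSU, Ch. IV]. Consider a linear uniformly parabolic equation on a cylinder, with coefficients and right side $F$ in $C^{k,\gamma}$. On interior subcylinders, a classical solution satisfies
$$\|y\|_{k+2,\gamma}\le C\bigl(\sup|y|+\|F\|_{k,\gamma}\bigr).$$
This holds up to the initial time if $\|y(\cdot,0)\|_{k+2,\gamma}$ is added on the right. The Dirichlet problem with zero data on a smooth bounded domain is solvable when $F$ vanishes near the lateral boundary.

**(G) Hölder estimates** ([LSU, Ch. VI, §1] or [L, Ch. XII] for the gradient, and [KS] for the function). Let $y$ be a classical solution on a cylinder of
$$y_s=A^{ij}(x,y,\partial y)\,\partial_{ij}y+B(x,y,\partial y).$$
Suppose $A\ge\Lambda^{-1}$ and $|y|,|\partial y|,|B|,\|A\|_{C^1}\le\Lambda$. Then $y$ and $\partial y$ are bounded in $C^{0,\gamma}$ on interior subcylinders. The bound and the exponent $\gamma>0$ depend only on $m$, $\Lambda$ and the cylinders.

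The following lemma deals with non-compactness.

**Lemma 1.** *Let $\phi$ be bounded and continuous on $M\times[0,T]$, with $\phi_s$, $D\phi$ and $D^2\phi$ continuous for $s>0$.*

*(a) If $\sup\phi>\sup\phi(\cdot,0)$, there is a sequence of points with $s>0$ along which*
$$\phi\to\sup\phi,\qquad \phi_s\ge0,\qquad |D\phi|\to0,\qquad D^2\phi\le o(1)\,g .$$

*(b) Suppose $\phi_s\le A^{ij}\phi_{ij}+C|D\phi|+c\phi$ wherever $\phi>0$, where $A\ge0$ is bounded and $C,c\in\mathbb R$. Then $\phi\le e^{cs}\sup\phi_+(\cdot,0)$.*

*Proof.* (a) Put $S=\sup\phi$ and let $0<\epsilon<S-\sup\phi(\cdot,0)$. Choose $(x_0,s_0)$ with $\phi(x_0,s_0)>S-\epsilon$. By (H) there is a compactly supported $\chi:M\to[0,1]$ with $\chi(x_0)=1$ and $|D\chi|+|D^2\chi|\le C$, where $C$ does not depend on $x_0$.

The function $\phi+\epsilon\chi$ exceeds $S$ at $(x_0,s_0)$ and is at most $S$ off the support of $\chi$. It therefore attains its maximum. At that point $\phi>S-\epsilon$, so $s>0$. Hence $\phi_s\ge0$, $|D\phi|\le C\epsilon$ and $D^2\phi\le C\epsilon g$ there. Let $\epsilon\to0$.

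(b) Let $c'>c$ and $\tilde\phi=e^{-c's}\phi$. If $\sup\tilde\phi>\sup\phi_+(\cdot,0)$, then (a) gives $0\le(c-c')\sup\tilde\phi<0$, a contradiction. Let $c'\downarrow c$. ∎

## 3. The equation in conformal time

Put $\tau(t)=\int^t dt/f$ and $J=\tau(I)$, so that $\bar g=f^2(-d\tau^2+g)$. Let $w=\tau(u)$, and call $w$ admissible if $u$ is. Below, $f$ and its $t$-derivatives $f',f''$ are evaluated at $u$. We have
$$v=(1-|Dw|^2)^{-1/2},\qquad \mu=f^{-1}v\,(\partial_\tau+Dw).$$
The volume form of $\bar g$ is $f^{m+1}d\tau\,d{\rm vol}_g$, and $\partial_\tau f=ff'$. Hence
$$-fH=\operatorname{div}_g(vDw)+mf'v=v\,(Lw+mf'),$$
where
$$L\phi:=\Delta\phi+v^2D^2\phi(Dw,Dw).$$
So (1) becomes
$$w_s=\beta E,\qquad \beta=\frac{v^{1+\sigma}}{f^2},\qquad E=\frac fv(\mathcal H-H)=Lw+b,\qquad b=mf'+\frac{f\mathcal H}{v}. \tag{3}$$

We also write $\beta E=Q[w]=A^{ij}[w]\,w_{ij}+B[w]$. The coefficients are smooth functions of $(w,Dw)$ in the convex set $J\times\{|p|<1\}$. On compact subsets of it, $A$ is uniformly positive definite and all $(w,p)$-derivatives of $A$ and $B$ are bounded, uniformly over $M$.

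**Lemma 2 (comparison).** *Let $w,z$ be admissible on $M\times[0,T]$, with $w_s\le Q[w]$ and $z_s\ge Q[z]$. If $w\le z$ at $s=0$, then $w\le z$ throughout.*

*Proof.* Since $D^2z$ is bounded, the mean value theorem shows that $y=w-z$ satisfies $y_s\le A^{ij}[w]\,y_{ij}+C|Dy|+C|y|$. Apply Lemma 1(b). ∎

**Lemma 3 (short time).** *For admissible $w_0$, equation (3) has a solution on some interval $[0,T]$. The time $T>0$ depends on $w_0$ only through bounds for $\|w_0\|_{2,\alpha}$ and $v[w_0]$, and a compact subset of $J$ containing its values.*

*Proof.* Let $T\le1$. Suppose $A,F\in C^{0,\alpha}(M\times[0,T])$, with $A$ uniformly positive definite. The linear problem $y_s=A^{ij}y_{ij}+F$, $y(\cdot,0)=y_0\in C^{2,\alpha}(M)$, has a unique solution with
$$\|y\|_{2,\alpha}\le C\bigl(\|y_0\|_{2,\alpha}+\|F\|_{0,\alpha}\bigr), \tag{4}$$
where $C$ is independent of $T$. To see this, subtract $y_0$, cut off $F$, and solve Dirichlet problems on an exhaustion of $M$. The solutions are bounded by $\sup|F|$, so (S) yields a convergent subsequence and (4). Uniqueness follows from Lemma 1(b).

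Consider the complete metric space
$$\mathcal B=\{z\in C^{2,\alpha}(M\times[0,T]) : z(\cdot,0)=w_0,\ \|z\|_{2,\alpha}\le R\}.$$
For $z\in\mathcal B$, let $\Phi z$ solve $y_s=A^{ij}[z]\,y_{ij}+B[z]$ with initial value $w_0$. By interpolation, any $y$ vanishing at $s=0$ satisfies
$$\|y\|_{0,\alpha}+\|Dy\|_{0,\alpha}\le CT^{1/2}\|y\|_{2,\alpha}. \tag{5}$$

Apply (5) to $z-w_0$. If $T$ is small in terms of $R$, every $z\in\mathcal B$ is admissible, and the ellipticity and $C^{0,\alpha}$ bounds of its coefficients do not depend on $R$. By (4), $\Phi$ maps $\mathcal B$ to itself for a suitable $R$.

The difference $\Phi z_1-\Phi z_2$ solves the linear problem with coefficient $A[z_1]$, zero initial value, and
$$F=(A^{ij}[z_1]-A^{ij}[z_2])(\Phi z_2)_{ij}+B[z_1]-B[z_2].$$
By (4) and (5) its norm is at most $C(R)T^{1/2}\|z_1-z_2\|_{2,\alpha}$. So $\Phi$ is a contraction for small $T$. ∎

## 4. The gradient estimate

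Put
$$P=\log v,\qquad q=\langle Dw,DP\rangle .$$
Differentiating $|Dw|^2=1-e^{-2P}$ gives
$$D^2w(Dw,\cdot)=v^{-2}DP,\qquad\text{and hence}\qquad Lw=\Delta w+q. \tag{6}$$

We first bound $v$ at the initial time.

**Lemma 4.** *If $E[w_0]$ is bounded above, then $v[w_0]$ is bounded.*

*Proof.* By (6), $q=E-\Delta w_0-b\le C$ for some $C>0$. Follow the flow line of $-Dw_0$ from a point $x$ with $P(x)>1$. Along it $\dot P=-q\ge-C$, so $P\ge1$ for a time at least $(P(x)-1)/C$. During this time $\dot w_0=-|Dw_0|^2\le-\frac12$. Thus $P(x)\le1+2C\operatorname{osc}w_0$. ∎

The next proposition is the main step.

**Proposition 5.** *Let $w$ be a solution of (3) on $M\times[0,T]$ with values in $[c_0,c_1]\subset J$ and with $w_s\le0$. Then*
$$v\le C\sup v(\cdot,0).$$
*The constant depends only on $m$, $f$, $c_0$, $c_1$, $\|\mathcal H\|_{C^1}$ and a lower bound for ${\rm Ric}$. In particular it does not depend on $T$.*

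*Proof.* The coefficients of (3) are locally $C^{1,\alpha}$. By (S), $w$ is locally $C^{3,\alpha}$ for $s>0$, which justifies the computations below.

*Step 1: an identity.* From (6),
$$\tfrac12\Delta|Dw|^2=v^{-2}\bigl(\Delta P-2|DP|^2\bigr),\qquad \langle Dw,Dq\rangle=v^{-2}|DP|^2+D^2P(Dw,Dw). \tag{7}$$
Insert these, together with $\Delta w=Lw-q$, into Bochner's formula
$$\tfrac12\Delta|Dw|^2=\langle Dw,D\Delta w\rangle+|D^2w|^2+{\rm Ric}(Dw,Dw).$$
The result is
$$v^{-2}LP=\langle Dw,D(Lw)\rangle+|D^2w|^2+v^{-2}|DP|^2+{\rm Ric}(Dw,Dw). \tag{8}$$

*Step 2: an inequality for $P$.* Let $\mathcal L=v^{-2}(\beta^{-1}\partial_s-L)$. We have $P_s=v^2\langle Dw,D(\beta E)\rangle$ and $E=Lw+b$. So the third derivatives cancel against (8), leaving
$$\mathcal LP\le E\langle Dw,D\log\beta\rangle+\langle Dw,Db\rangle-|D^2w|^2+C.$$
From (3),
$$\langle Dw,D\log\beta\rangle=(1+\sigma)q-2f'|Dw|^2,$$
$$\langle Dw,Db\rangle=f\Bigl(mf''+\frac{f'\mathcal H}{v}\Bigr)|Dw|^2+\frac fv\bigl(\langle Dw,D\mathcal H\rangle-\mathcal Hq\bigr)\le C(1+|q|).$$
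Since $E=\Delta w+q+b$, $|Dw|<1$ and $b$ is bounded, we also have
$$-2f'|Dw|^2E\le C\bigl(|D^2w|+|q|+1\bigr)\le|D^2w|^2+C(1+|q|).$$
Altogether, for a constant $C_0\ge\max(1,\sup|b|)$ with the stated dependence,
$$\mathcal LP\le(1+\sigma)Eq+C_0(1+|q|). \tag{9}$$

*Step 3: the maximum principle.* Put $\lambda=6C_0$ and $\psi=e^{\lambda(c_1-w)}\ge1$. We have $\beta^{-1}w_s-Lw=b$ and $|Dw|^2+v^2|Dw|^4=v^2|Dw|^2$. Therefore
$$\mathcal L\psi=-\lambda\psi\,b\,v^{-2}-\lambda^2\psi|Dw|^2\le\lambda\psi\bigl(C_0-\lambda|Dw|^2\bigr). \tag{10}$$

The function $G=P+\psi$ is bounded because $w$ is admissible. Suppose $\sup G>\sup G(\cdot,0)$, and take a sequence as in Lemma 1(a). Along it, $\mathcal LG\ge-o(1)$ and $DP=\lambda\psi Dw+o(1)$. Thus
$$q=\lambda\psi|Dw|^2+o(1).$$
Now $E=w_s/\beta$ is bounded and non-positive, so $(1+\sigma)Eq\le o(1)$. Also $1+|q|\le2\lambda\psi+o(1)$. Adding (9) and (10) gives
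$$0\le\lambda\psi\bigl(3C_0-\lambda|Dw|^2\bigr)+o(1).$$
Hence $|Dw|^2\le\frac12+o(1)$ along the sequence, that is, $P\le\log\sqrt2+o(1)$.

Whether or not $\sup G>\sup G(\cdot,0)$, we conclude that
$$P\le\sup G\le\max\bigl\{\sup P(\cdot,0),\ \log\sqrt2\bigr\}+e^{\lambda(c_1-c_0)}. \qquad∎$$

## 5. Proof of the Theorem

**Part (a).** Existence and uniqueness follow from Lemmas 3 and 2.

Every admissible graph is a Cauchy hypersurface. Indeed, an inextendible causal curve can be written as $(\tau,x(\tau))$ with $|\dot x|\le1$. Since $M$ is complete, it is defined for all $\tau\in J$. The function $\tau-w(x(\tau))$ is strictly increasing and takes both signs, so it vanishes exactly once.

**Part (e).** Suppose $w\in C^{k+1,\alpha}$ with $1\le k\le\ell$. In a chart, the coefficients of (3) then lie in $C^{k,\alpha}$, so (S) gives $w\in C^{k+2,\alpha}$ on a smaller cylinder. Induction gives $C^{\ell+2,\alpha}$, up to $s=0$ if $u_0\in C^{\ell+2,\alpha}$.

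These bounds are uniform in time whenever the $C^{2,\alpha}$ bound is. By (H), they are uniform over $M$ if $D^j{\rm Ric}$ is bounded for $j\le\ell$.

**Monotonicity.** From now on $H[u_0]\ge\mathcal H$, that is, $E[w_0]\le0$. By Lemma 4, $w_0$ is admissible. It is a stationary supersolution, so Lemma 2 gives $w(\cdot,h)\le w_0$ for $0<h<T_*$. Applying Lemma 2 again gives $w(\cdot,s+h)\le w(\cdot,s)$. Hence $w_s\le0$.

**Part (c).** By hypothesis and monotonicity, $w$ has values in a compact subset of $J$. Proposition 5 then bounds $v$ on $M\times[0,T_*)$. So (3) is uniformly parabolic, with constants independent of time.

Work in the charts (H), on cylinders of a fixed size. After modifying the coefficients outside the range of $(w,Dw)$, we may apply (G). It bounds $w$ and $Dw$ in $C^{0,\gamma}$ for some $\gamma\in(0,\alpha]$. Then (S) bounds $w$ in $C^{2,\gamma}$, and a second application bounds it in $C^{2,\alpha}$. Together with Lemma 3 near $s=0$, this gives
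$$w\in C^{2,\alpha}(M\times[0,T_*)).$$
By Lemma 3, the solution can be continued from any time $s<T_*$ for a fixed length of time. Hence $T_*=\infty$.

By monotonicity, $w(\cdot,s)$ decreases pointwise to a function $w^*$, which inherits the bounds above and is therefore admissible. By (e), the translates $w(x,s+k)$, $k\ge1$, are locally bounded in $C^{\ell+2,\alpha}$ on $M\times[0,1]$. By Arzelà–Ascoli they converge to $w^*$ locally uniformly, with all derivatives of parabolic order at most $\ell+2$. Thus $w^*$ is a stationary solution of (3), which means $H[u^*]=\mathcal H$. Its graph is a Cauchy hypersurface, as shown in (a).

**Part (b).** Only the last assertion remains. Put $\Lambda=\sup|\mathcal H|+m\sup|f'/f|$. A slice $\{t\}\times M$ has $v=1$ and $H=-mf'(t)/f(t)$. So $\inf u_0-\Lambda s$ is a subsolution of (1), and Lemma 2 gives
$$u\ge\inf u_0-\Lambda s.$$
If $T_*$ were finite, $u$ would be bounded below, and (c) would give $T_*=\infty$.

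**Part (d).** (i) The function $n(s)=\inf_Mu(\cdot,s)$ is continuous. Fix $s$ and apply Lemma 1(a) to $(x,s')\mapsto s'-u(x,s)$. This gives points of $M$ along which $u\to n(s)$ and $|Du|\to0$. By (2) and the bound on ${\rm Ric}$, along these points
$$\overline{\rm Ric}(\mu,\mu)\to-m\,(f''/f)(n(s)).$$
So on the interval of values of $n$, the function $\eta=f'/f$ satisfies $\eta'\le-\omega^2-\eta^2$, where $\omega=\sqrt{\kappa/m}$. Thus $\arctan(\eta/\omega)$ decreases at rate at least $\omega$, and the interval has length at most $\pi/\omega$. Hence
$$u\ge\inf u_0-\pi\sqrt{m/\kappa}.$$

(ii) Lemma 2 gives $u\ge\underline u$.

(iii) Since $\log f\to-\infty$ at the finite endpoint $\inf I$, the function $f'/f$ is unbounded above near it. Choose $t_0<\inf u_0$ with $-mf'(t_0)/f(t_0)\le\inf\mathcal H$, and apply (ii) with $\underline u\equiv t_0$. ∎

## 6. Complements

These remarks are not needed for the proof.

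**Condition (i) can hold in the setting of [GV].** Take $M=\mathbb R^m$, $f=2+\cos t$, $\mathcal H=0$ and $u_0\equiv1$. The flow consists of slices descending to $t=0$, and along it $\overline{\rm Ric}(\mu,\mu)\ge\frac m3\cos1$.

**A rate of convergence.** In the course of their proof, Gentile and Vertman also assert exponential decay of $\sup_M|\partial_su|$. Under their literal hypothesis this is again vacuous. We do not claim it under (i) alone, but it follows from a sign condition.

In case (c), suppose that for some $\kappa>0$,
$$f''\le0\quad\text{and}\quad mf''+f'\mathcal H\le-\kappa\qquad\text{on }[\inf u^*,\sup u_0]\times M.$$
This holds, for instance, if $\mathcal H=0$ and the strict time-like convergence condition holds on that slab. Then
$$\frac{\partial b}{\partial w}=f\Bigl(mf''+\frac{f'\mathcal H}{v}\Bigr)\le-\frac{\kappa f}{v}.$$
So $y=w-w^*\ge0$ satisfies, for some $c>0$,
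$$y_s=\beta\,(E[w]-E[w^*])\le\beta Ly+C|Dy|-cy.$$
Lemma 1(b) gives $0\le u-u^*\le Ce^{-cs}$ on all of $M$. Interpolation with the $C^{2,\alpha}$ bound gives exponential decay of $\sup_M|\partial_su|$.

**The provisos in (a) and (e) cannot be dropped.** Let $I=\mathbb R$.

1. If a space-like $u\in C^{2,\alpha}(M\times[0,T])$ satisfies (1), then $|E|\le f^2|w_s|$ is bounded. By Lemma 4, $v[u_0]$ must be bounded.

2. Regularity of class $C^{\ell+2,\alpha}$ up to $s=0$ forces $u_0\in C^{\ell+2,\alpha}$.

3. Global bounds on higher derivatives need more than bounded curvature. Take $\chi\in C_c^\infty(-1,1)$ with $|\chi|\le1$ and $\chi'''(0)\ne0$. On $\mathbb R^2$ let
$$g=dx^2+\rho(x)^2dy^2,\qquad \rho(x)=2+\sum_{k\ge1}k^{-2-\alpha}\chi\bigl(k(x-2\pi k)\bigr).$$
The injectivity radius is positive and the Gauss curvature $K=-\rho''/\rho$ is bounded, but $|DK|\to\infty$ on the lines $x=2\pi k$. Let $f=1$ and $u_0=\frac12\sin x\in C^{3,\alpha}(M)$, and let $\mathcal H$ be a sufficiently negative constant. The hypotheses of [GV, Theorem 1.6] then hold. For small $s$ we have $|Du|\ge\frac14$ on those lines. Differentiating the Ricci identity $\operatorname{tr}D^2(Du)-D\Delta u=K\,Du$ gives
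$$|DK|\,|Du|\le C|D^4u|+|K|\,|D^2u|.$$
So $D^4u(\cdot,s)$ is unbounded.
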